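\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathbf F}
\newcommand{\Mat}{\mathbf M}
\newcommand{\rE}{\mathrm E}
\newcommand{\hE}{\widehat{\mathrm E}}
\newcommand{\rL}{\mathrm L}
\newcommand{\rD}{\mathrm D}
\newcommand{\core}{\mathrm c}
\newcommand{\am}{\operatorname{am}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ma}{M_{\mathrm{alg}}}
\newcommand{\cN}{\mathcal N}
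\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}

\begin{document}

\title[Asymptotic commutants in amalgamated free products]{Asymptotic commutants of arbitrary subalgebras and almost periodic weights in amalgamated free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=M_1\ast_BM_2$ be any amalgamated free product of $\sigma$-finite von Neumann algebras and $P\subset M$ any subalgebra with expectation. Away from the parts of $P$ that are amenable relative to $M_1$ or $M_2$, we show that one partial isometry over $M$ conjugates $P'\cap M^\omega$ into $B^\omega$ and $\core(P)'\cap\core(M)^\omega$ into $\core(B)^\omega$, up to amplification. The excluded part is the smallest possible. This extends the factoriality and fullness theorems of Houdayer--Isono from $M$ to all of its subalgebras with expectation. We also show that states with a large centralizer come from $B$, and we compute Connes' $\mathrm{Sd}$ invariant.
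\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Throughout the paper, $B\subset M_1$ and $B\subset M_2$ are inclusions of $\sigma$-finite von Neumann algebras with faithful normal conditional expectations $\rE_1,\rE_2$, and $(M,\rE)=(M_1,\rE_1)\ast_B(M_2,\rE_2)$ is their amalgamated free product (AFP). We write $\core(M)$ for the continuous core and $M^\omega$ for the Ocneanu ultrapower along a cofinal ultrafilter $\omega$ on a directed set.

The center, the flow of weights, the $\mathrm T$ invariant and the central sequences of $M$ can be read off from $M'\cap M^\omega$ and $\core(M)'\cap\core(M)^\omega$. The basic problem is to show that these algebras come from $B$. For $B=\C1$, factoriality, type and fullness were determined by Ueda \cite{Ue10,Ue11}. For general $B$, extending \cite{Ue12}, Houdayer--Isono \cite[Theorem A]{HI17} proved that $\cZ(M)\subset B$, computed $\mathrm T(M)$ and characterized semifiniteness under the hypothesis
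\begin{equation}\tag{H}
M_1\npreceq_{M_1}B,\quad\text{and no nonzero direct summand of $M_2$ is contained in $B$.}
\end{equation}
With further assumptions, they also located $\cZ(\core(M))$ and the asymptotic centralizer $M_\omega$ \cite[Theorems A(v), C, E]{HI17}.

We show that this phenomenon holds for every subalgebra with expectation, with no hypothesis on $M_1,M_2,B$, outside an explicit exceptional summand. We also extend the description of traces in \cite[Theorem A(iii)]{HI17} to states with a large centralizer and to almost periodic weights.

\subsection*{Asymptotic commutants of subalgebras}

Let $P\subset M$ be a unital von Neumann subalgebra with a faithful normal conditional expectation $\rE_P$. We use $\rE_P$ to regard $\core(P)\subset\core(M)$. For $C\in\{B,M_1,M_2\}$, let $\am(C)$ be the largest projection in $\cZ(P'\cap M)$ such that $P\am(C)$ is amenable relative to $C$ inside $M$. We call
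$$z_P=1-\am(M_1)\vee\am(M_2)$$
the \emph{nonelementary support} of $P$. Put $\Mat_\infty(M)=M\ovt\mathbf B(\ell^2)$ and let $\Mat_{1,\infty}(M)$ be its first row.

\begin{letterthm}\label{A}
Let $P\subset M$ be any von Neumann subalgebra with expectation. There is a partial isometry $v\in\Mat_{1,\infty}(M)$ with $vv^*=z_P$ such that the following hold for every cofinal ultrafilter $\omega$.
\begin{itemize}
\item[(i)] There is a normal $\ast$-homomorphism $\pi:P'\cap M^\omega\to\Mat_\infty(B^\omega)$, whose range is with expectation, such that $xv=v\pi(x)$ for all $x$.
\item[(ii)] There is a normal $\ast$-homomorphism $\pi:\core(P)'\cap\core(M)^\omega\to\Mat_\infty(\core(B)^\omega)$, whose range is with expectation, such that $xv=v\pi(x)$ for all $x$.
\end{itemize}
Moreover, $z_P=1$ if and only if $P\npreceq_MM_1$, $P\npreceq_MM_2$ and $\am(B)=0$.
\end{letterthm}

The maps $\pi$ need not be unital. The closest earlier statement for general $M$ is \cite[Theorem B]{HI17}. It says that $P_\omega\subset M\vee B^\omega$ and $\core(P)_\omega\subset\core(M)\vee\core(B)^\omega$, unless $\core(P)$ embeds into some $\core(M_i)$ or has a summand amenable relative to $\core(B)$. If neither exception occurs, then $z_P=1$, by the last assertion of Theorem \ref{A} for the cores and \cite[Theorem 3.1]{HI17}. So Theorem \ref{A} contains that result, and it goes further in two ways. It deals with the whole algebra $P'\cap M^\omega$, which need not be semifinite. It also replaces $M\vee B^\omega$ by $v\Mat_\infty(B^\omega)v^*$. This gives information on $\cZ(P)$, $P'\cap M$ and the flow of weights $\cZ(\core(P))$, about which the earlier inclusions say nothing.

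For tracial $M$, an intertwining of $P'\cap M^\omega$ into $B^\omega$ inside $M^\omega$ is due to Ioana \cite[Theorem 6.3]{Io12}. In type III, Kumar--Wirth \cite{KW26} recently proved a relative $\omega$-solidity theorem, for a notion of relative diffuseness defined by unitaries, when the identity of each $\rL^2(M_i)$ is compact relative to $B$.

The projection $z_P$ is optimal in the following sense.

\begin{letterthm}\label{B}
Put $\widetilde M=(M_1\ovt\rL(\F_\infty))\ast_B(M_2\ovt\rL(\F_\infty))\supset M$. For every $P\subset M$ with expectation, the nonelementary support of $P$ inside $\widetilde M$ is again $z_P$. Every partial isometry $v\in\Mat_{1,\infty}(\widetilde M)$ that satisfies item {\rm(ii)} of Theorem \ref{A} for $P\subset\widetilde M$ and all $\omega$ has $vv^*\leq z_P$.
\end{letterthm}

Here is a consequence of Theorem \ref{A} that uses all of $P'\cap M^\omega$.

\begin{lettercor}\label{C}
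If $B$ is semifinite (resp.\ of type {\rm I}), then so is $(P'\cap M^\omega)z_P$. In that case, a subfactor with expectation $P\subset M$ such that $z_P\neq0$ absorbs tensorially no Powers factor (resp.\ neither a Powers factor nor the hyperfinite ${\rm II}_1$ factor).
\end{lettercor}

The proof of Theorem \ref{A} works directly in type III. We consider a compact semigroup of unital completely positive (ucp) maps on $\langle M,B\rangle$ that fix $P$ and respect the Bass--Serre tree. A mean ergodic argument produces an invariant ``finite set of edges'', unless some map of the semigroup escapes to infinity. In that case, a Wold decomposition shows that $P$ fixes a vertex or is amenable relative to $B$.

Several ideas come from earlier work. The passage to the boundary follows Ozawa's solidity argument \cite{Oz03} and the use of half-tree projections in \cite{BH16,Ha16}. The geometric weights along rays go back to \cite{PS86}. Elements with $a\xi=\xi a^*$ serve as substitutes for unitaries, as in \cite{Ma16}. Compact semigroups of ucp maps are used for related purposes in \cite{Ma19,Is25}.

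\subsection*{Factoriality and fullness}

When $P$ meets both free factors sufficiently, no conjugation is needed.

\begin{letterthm}\label{D}
Let $P\subset M$ be any von Neumann subalgebra with expectation such that:
\begin{itemize}
\item[(a)] $P$ contains a subalgebra with expectation $A\subset M_1$ with $A\npreceq_{M_1}B$;
\item[(b)] no nonzero projection $r\in B$ satisfies $(P\cap M_2)r\subset B$.
\end{itemize}
Then $P'\cap M^\omega\subset B^\omega$ and $\core(P)'\cap\core(M)^\omega\subset\core(B)^\omega$ for every cofinal ultrafilter $\omega$.
\end{letterthm}

For $P=M$, conditions (a) and (b) follow from (H). Indeed, $M_2r\subset B$ implies $M_2rM_2\subset B$. Hence the extra assumption on the cores in \cite[Theorem A(v)]{HI17} is unnecessary, and (H) alone places all central sequences in $B^\omega$. For subalgebras, inclusions $P'\cap M^\omega\subset B^\omega$ were obtained in \cite{GGKLN26} in the presence of suitable orthogonal unitaries, or of a minimal central projection in $B$.

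\subsection*{States and almost periodic weights}

Applying Theorem \ref{A} to a centralizer gives the following.

\begin{letterthm}\label{E}
Let $\psi$ be any faithful normal state on $M$ and $z$ the nonelementary support of $M^\psi$. There are a normal semifinite weight $\chi$ on $\Mat_\infty(B)$ and a partial isometry $v\in\Mat_{1,\infty}(M)$ such that $vv^*=z$, the projection $v^*v$ lies in the centralizer of $\chi\circ\rE$, and
$$\psi(zxz)=(\chi\circ\rE)(v^*xv)\qquad\text{for all }x\in M^+.$$
\end{letterthm}

For $B=\C1$, results of this kind are due to Houdayer--Shlyakhtenko--Vaes \cite{HSV16}.

Let $\Lambda\subset\R_+^*$ be a countable subgroup. A faithful normal semifinite weight is \emph{$\Lambda$-almost periodic} if its modular operator is diagonalizable with eigenvalues in $\Lambda$ \cite{Co74}.

\begin{letterthm}\label{F}
Assume {\rm(H)} and that $M$ has separable predual. Then $M$ has a $\Lambda$-almost periodic weight if and only if $B$ has a faithful normal semifinite weight $\chi$ such that $\chi\circ\rE_1$ and $\chi\circ\rE_2$ are $\Lambda$-almost periodic.

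In particular, if $M$ is a full factor with an almost periodic weight, then $\mathrm{Sd}(M)$ is the smallest group $\Lambda$ for which such a weight $\chi$ exists.
\end{letterthm}

The case $\Lambda=\{1\}$ is the semifiniteness criterion \cite[Theorem A(iii)]{HI17}. For $B=\C1$, the $\mathrm{Sd}$ invariant was computed in \cite{Ue11}.

\section{Preliminaries}

\subsection*{Amalgamated free products}

Put $\bi=3-i$ and $M_i^\circ=\ker\rE_i$. A \emph{reduced word} is a nonempty product of elements taken alternately from $M_1^\circ$ and $M_2^\circ$. It is an \emph{$i$-word} if its last letter is in $M_i^\circ$. The reduced words and $B$ span a dense $\ast$-subalgebra $\Ma\subset M$. Fix a faithful normal state $\varphi=\varphi\circ\rE$ and put $H=\rL^2(M)$, with cyclic vector $\xi_\varphi$. Let $\rE_{M_i}$ be the $\varphi$-preserving conditional expectation onto $M_i$. Square brackets around a set of vectors denote its closed linear span.

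For $0<\rho<1$, the free product of $\id_{M_1}$ and $\rho^2\id_{M_2}+(1-\rho^2)\rE_2$ is a normal $\rE$-preserving ucp map $\phi_\rho:M\to M$ \cite{BD01}. It fixes $B$ and multiplies a reduced word $w$ by $\rho^{2|w|_2}$, where $|w|_2$ counts the letters in $M_2^\circ$. We have $\phi_\rho(x)\to x$ strongly as $\rho\to1$, for every $x\in M$.

\subsection*{Jones basic construction}

Put $\cN=\langle M,B\rangle$ and $\cN_i=\langle M,M_i\rangle\subset\cN$, with Jones projections $e$ and $e_i$. Then $\cN_1\cap\cN_2=M$, $e\cN e=Be$ and $e_i\cN_ie_i=M_ie_i$. Let $\ell_i$ be the projection onto $[w\xi_\varphi]$, where $w$ runs over the reduced words beginning in $M_i^\circ$. Then
\begin{equation}\label{ell}
e+\ell_1+\ell_2=1,\qquad \ell_i\in\cN_\bi,\qquad e\Ma\ell_i\subset e\Ma.
\end{equation}

Let $\hE$ be the dual operator valued weight from $\cN$ to $M$, so that $\hE(xey)=xy$. For a weight $\psi$ on $M$, put $\widehat\psi=\psi\circ\hE$. Then $\sigma_t^{\widehat\varphi}=\Ad(\Delta_\varphi^{\mathrm it})$ on $\cN$. We call $T\in\cN^+$ \emph{integrable} if $\hE(T)$ is bounded, and we put $\mathfrak n=\{T\in\cN: T^*T\text{ is integrable}\}$.

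The push down lemma \cite{ILP96}, \cite[Proposition 2.5]{HI15} says that if $S\in\cN e$ and $SS^*$ is integrable, then $S=xe$ for a unique $x\in M$. Since $e$ has central support $1$, every projection of $\cN$ is a sum of projections $S_jS_j^*$ with $S_j\in\cN e$. It follows that a positive element is integrable if and only if it equals $\sum_jx_jex_j^*$ with $x_j\in M$ and $\sum_jx_jx_j^*$ bounded. It also follows that an integrable projection can be written as a countable sum
\begin{equation}\label{basis}
f=\sum_jm_jem_j^*,\qquad \rE(m_j^*m_k)=\delta_{jk}q_j,\qquad m_j=m_jq_j,
\end{equation}
with projections $q_j\in B$. The row $m=(m_j)_j\in\Mat_{1,\infty}(M)$ satisfies $mm^*=\hE(f)$.

For $C\in\{B,M_1,M_2\}$ and a normal left $C$-module $L$, let $H\otimes_CL$ be the separation and completion of $M\odot L$ for $\langle x\otimes\zeta,y\otimes\zeta'\rangle=\langle\rE_C(y^*x)\zeta,\zeta'\rangle$. The algebra $\langle M,C\rangle$ acts normally on it. This action commutes with $1\otimes R$ for every $C$-linear operator $R$ on $L$.

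\subsection*{Continuous cores and ultraproducts}

We realize $\core(M)$ standardly on $H\otimes\rL^2(\R)$, generated by $M\otimes1$ and $\lambda_\varphi(t)=\Delta_\varphi^{\mathrm it}\otimes\lambda_t$. For any normal semifinite weight $\psi$, put $\lambda_\psi(t)=[\rD\psi:\rD\varphi]_t\lambda_\varphi(t)$. We have $\core(M)=\core(M_1)\ast_{\core(B)}\core(M_2)$ \cite{Ue98}.

For $C\in\{B,M_1,M_2\}$, the Jones projection of $\core(C)$ is $e_C\otimes1$. Hence $\langle\core(M),\core(C)\rangle=\langle M,C\rangle\rtimes\R$. The dual action $\theta$ extends to this algebra and has fixed points $\langle M,C\rangle$. If $\psi=\psi\circ\rE_P$ is a faithful normal state, then $\core(P)$ is generated by $P$ and $\lambda_\psi(\R)$. The canonical expectation $\rE_{\core(P)}$ extends $\rE_P$ and commutes with $\theta$.

\begin{lem}\label{integrable}
An element $T\in\cN^+$ is integrable in $\cN$ if and only if it is integrable in $\langle\core(M),\core(B)\rangle$, and the two dual operator valued weights then agree on $T$.
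\end{lem}

\begin{proof}
Write $1=\sum_jS_jS_j^*$ with $S_j\in\cN e$. If $T$ is integrable in either algebra, then $T^{1/2}S_j=x_je$ for a unique $x_j\in\core(M)$. By uniqueness, $x_j$ is $\theta$-invariant, so $x_j\in M$. Both weights send $T=\sum_jx_jex_j^*$ to $\sum_jx_jx_j^*$.
\end{proof}

For ultrapowers, we refer to \cite{Oc85} and \cite[Section 2]{HI17}. The map $\rE_\omega((x_n)^\omega)=\sigma\text{-weak}\lim_\omega x_n$ is a faithful normal conditional expectation onto $M$, and we put $\psi^\omega=\psi\circ\rE_\omega$. We write $\rE^\omega:M^\omega\to B^\omega$ for the ultrapower of $\rE$.

\subsection*{Intertwining}

We use the following characterization of the relation $\preceq$ of \cite{HI15}.

\begin{thm}[{\cite[Theorem 2]{BH16}}]\label{BH}
For unital subalgebras with expectation $A,C$ of a $\sigma$-finite von Neumann algebra $N$, the following are equivalent.
\begin{itemize}
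\item[(i)] $A\preceq_NC$.
\item[(ii)] There is a nonzero normal $A$-bimodular completely positive map $\langle N,C\rangle\to A$.
\item[(iii)] There is an $A$-bimodular completely positive map $\langle N,C\rangle\to A$ that is normal on $N$ and nonzero on $Ne_CN$.
\end{itemize}
\end{thm}

\section{Relative amenability and ping-pong pairs}

In this section and the next, we fix $P\subset M$, the expectation $\rE_P$ and a faithful normal state $\psi=\psi\circ\rE_P$. A \emph{$P$-map} is a completely positive $P$-bimodular map that is defined on a C$^*$-algebra containing $M$ unitally and is normal on $M$. If $\Theta=W^*(\,\cdot\,)W$ is a Stinespring dilation and $\Theta(x)=x\Theta(1)=\Theta(1)x$ for $x\in P$, then $xW=Wx$ for $x\in P$. So bimodularity only needs to be checked on $P$.

Let $q\in P'\cap M$ be a projection. Recall that $Pq$ is \emph{amenable relative to} $C$ if there is a conditional expectation $q\langle M,C\rangle q\to Pq$ that is faithful and normal on $qMq$ \cite{OP07}. By \cite[Lemma 3.3]{HI17}, the projection $\am(C)$ exists and dominates every such $q$.

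\begin{lem}\label{support}
Let $C\in\{B,M_1,M_2\}$.
\begin{itemize}
\item[(i)] There is a $P$-map $\langle M,C\rangle\to M$ whose restriction to $M$ has support $\am(C)$.
\item[(ii)] Every $P$-map $\Theta:\langle M,C\rangle\to M$ vanishes on $1-\am(C)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Compress by $\am(C)$ and apply a conditional expectation as in the definition.

(ii) Put $p=1-\am(C)$ and suppose $\Theta(p)\neq0$. Replace $\Theta$ by $\rE_P\circ\Theta(p\,\cdot\,p)$. After multiplying by a positive element of $\cZ(P)$, we may assume that $\Theta(1)=r$ is a nonzero projection in $\cZ(P)$. The support $q$ of $\Theta|_M$ is a nonzero projection in $P'\cap M$, and $q\leq pr$. The map $T\mapsto\Theta(T)q$ is a conditional expectation from $q\langle M,C\rangle q$ onto $Pq$, normal on $qMq$. It is faithful there, since $\Theta(\Theta(x)q)=\Theta(x)$. Hence $q\leq\am(C)$, a contradiction.
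\end{proof}

\begin{df}
Let $\mathcal C$ be a C$^*$-algebra containing $M$ unitally. A \emph{ping-pong pair} in $\mathcal C$ is a pair of projections with $p_1+p_2=1$ and
\begin{equation}\label{pp}
p_\bi\,x\,p_\bi=\rE(x)p_\bi\qquad(x\in M_i,\ i=1,2).
\end{equation}
\end{df}

Such projections commute with $B$, and $M_i^\circ$ maps the range of $p_\bi$ into the range of $p_i$. The formulas $p_\bi=\ell_\bi$, $p_i=1-\ell_\bi$ define a ping-pong pair in $\cN_i$.

\begin{thm}\label{wold}
Let $(p_1,p_2)$ be a ping-pong pair in $\mathcal C$, and let $\cA$ be the $\ast$-algebra generated by $\Ma$ and $p_1$. Let $\Psi:\mathcal C\to\mathbf B(H)$ be a $P$-map such that $\Psi(M\cA M)\subset M$. Then there are normal $P$-maps $\Theta_i:\cN_i\to M$, $i=1,2$, and a $P$-map $\Theta_0:\cN\to M$ such that
$$\Psi(x)=\Theta_0(x)+\Theta_1(x)+\Theta_2(x)\qquad(x\in M).$$
In particular, $\Psi(z_P)=0$.
\end{thm}

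\begin{proof}
The last assertion follows from the first and Lemma \ref{support}(ii), applied to $\Theta_1$, $\Theta_2$ and $\Theta_0|_{\cN_1}$.

Let $\Psi=W^*(\,\cdot\,)W$ be a Stinespring dilation. Put
$$K^0=[MWH],\qquad K=[\cA MWH],\qquad K_i=p_iK.$$
The algebra $M$ acts normally on $K^0$, and $W$ intertwines $P$. Since $\Psi(M\cA M)\subset M$, the formula $\kappa(y)TW\xi=TWy\xi$, for $T\in\cA M$ and $y\in M'$, defines a $\ast$-representation of $M'$ on $K$. It commutes with $\cA$, and with $M$ on $K^0$.

\smallskip
{\bf Step 1: $M_1$ and $M_2$ act normally on $K$.}
Call a vector \emph{$C$-normal} if its vector functional is normal on $C$. Such vectors form a closed $C$-invariant subspace. The projections $p_i$ preserve $B$-normality. By \eqref{pp}, a $B$-normal vector of $K_\bi$ is $M_i$-normal.

Consider the vectors $wp_\bi\eta$, where $\eta\in K^0$, $i\in\{1,2\}$, and $w$ is $1$ or an $i$-word. Their span contains $K^0$ and is $\cA$-invariant. The only case needing comment is that of $x\in M_\bi$ acting on $p_\bi\eta$, where we write $xp_\bi\eta=x\eta-xp_i\eta$. So these vectors are total in $K$.

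The vector $p_\bi\eta$ is $M_i$-normal. It is also $M_\bi$-normal, being equal to $\eta-p_i\eta$. Now let $w=xw'$ with $x\in M_j^\circ$, and suppose that $w'p_\bi\eta$ is $M_j$-normal. Then $wp_\bi\eta$ is $M_j$-normal and lies in $K_j$, so it is $M_\bj$-normal too. Induction on the length of $w$ finishes this step.

\smallskip
{\bf Step 2: the vertex parts.}
Put $L_i=K\ominus[M_iK_\bi]$. This subspace of $K_i$ is invariant under $M_i$ and $\kappa$. A reduced word that begins and ends in $M_\bi^\circ$ maps $L_i$ into $K_\bi$. Therefore
$$\langle x\zeta,\zeta'\rangle=\langle\rE_{M_i}(x)\zeta,\zeta'\rangle\qquad(x\in\Ma,\ \zeta,\zeta'\in L_i).$$
Thus $K^{(i)}=[\Ma L_i]$ is identified with $H\otimes_{M_i}L_i$, and the action of $\Ma$ on it extends to a normal action of $\cN_i$ commuting with $\kappa$.

The space $K^{(i)}$ is spanned by $L_i$ and the spaces $wL_i$ for $\bi$-words $w$, so it is invariant under $p_1,p_2$. Moreover $K^{(1)}\perp K^{(2)}$. Indeed, $\Ma$ is spanned by the products $awb$ with $a\in M_2$, $b\in M_1$, and $w$ equal to $1$ or a $2$-word beginning in $M_1^\circ$. For these, $wbL_1\subset K_1$ and $a^*L_2\subset K_2$.

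Let $K^{(0)}$ be the orthogonal complement of $K^{(1)}\oplus K^{(2)}$ in $K$. For $j=0,1,2$, let $r_j$ be the projection onto $K^{(j)}$, and put $W_j=r_jW$. Each $r_j$ commutes with $\cA$ and $\kappa$. Its compression $c_j$ to $K^0$ commutes with $\Ma$, hence with $M$ by normality. So $\Psi_j(x)=W^*c_jxW$ defines normal $P$-maps $M\to M$ with sum $\Psi|_M$, and $\Psi_j(x)=W_j^*xW_j$ for $x\in\Ma$.

For $i=1,2$, put $\Theta_i(T)=W_i^*TW_i$, $T\in\cN_i$. This is a normal completely positive map whose values commute with $M'$. It agrees with $\Psi_i$ on $\Ma$, hence on $M$.

\smallskip
{\bf Step 3: the part at infinity.}
It remains to extend $\Psi_0$ to $\cN$. From now on we write $K$ for $K^{(0)}$ and $K_i$ for $p_iK^{(0)}$. Since $r_0L_i=0$, we have $K_i=[M_i^\circ K_\bi]$.

Define $U_k:K\to H\otimes_BK$ by $U_0\zeta=1\otimes\zeta$ and, for $k\geq1$, by
$$U_k(w\zeta)=w\otimes\zeta\qquad(w\text{ a $j$-word of length }k,\ \zeta\in K_\bj).$$
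The vectors $w\zeta$ are total in $K$. Removing first letters one at a time with \eqref{pp}, we get $\langle w\zeta,w'\zeta'\rangle=\langle\rE(w'^*w)\zeta,\zeta'\rangle$ for any two of them. So the $U_k$ are isometries. They have orthogonal ranges and intertwine $B$ and $\kappa$. Moreover,
\begin{equation}\label{shift}
wU_k\zeta=U_{k+n}w\zeta\qquad(w\text{ a $j$-word of length }n,\ \zeta\in K_\bj).
\end{equation}

Fix $0<\rho<1$, put $c=(1-\rho^2)^{1/2}$, and define
$$V_j=c\sum_{k\geq0}\rho^k(U_kp_\bj+U_{k+1}p_j).$$
These are isometries and $V_1^*V_2=\rho1$. By \eqref{shift}, $V_jx\zeta=xV_j\zeta$ for $x\in M_j$ and $\zeta\in K_\bj$. Since $[M_jK_\bj]=K$, the map $V_j$ intertwines $M_j$. We claim that
\begin{equation}\label{step}
V_1^*wV_\bj=\rho\,V_1^*wV_j\qquad\text{for every $j$-word }w.
\end{equation}
If $\zeta\in K_j$, then $w(V_\bj-\rho V_j)\zeta=c\,w\otimes\zeta$. This is orthogonal to $1\otimes K$. It is also orthogonal to each vector $w'\otimes\zeta'$ spanning the range of some $U_k$. Indeed, either $w'$ is a $j$-word and $\zeta'\in K_\bj$, or $w'$ is a $\bj$-word and $\rE(w'^*w)=0$. If $\zeta\in K_\bj$, then \eqref{shift} gives
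$$wV_\bj\zeta=c\sum_k\rho^kU_{k+n+1}w\zeta,\qquad wV_j\zeta=c\sum_k\rho^kU_{k+n}w\zeta,$$
and we use that $V_1^*U_{l+1}=\rho V_1^*U_l$ for $l\geq1$. This proves \eqref{step}.

Let $w$ be a reduced word of length $n$, and let $\varepsilon_1$ (resp.\ $\varepsilon_n$) be $1$ if its first (resp.\ last) letter is in $M_2^\circ$, and $0$ otherwise. Using \eqref{step} and the equivariance of the $V_j$ to move the letters to the right one at a time, we obtain
$$V_1^*wV_1=\rho^{\,n-1+\varepsilon_1+\varepsilon_n}w=\rho^{2|w|_2}w=\phi_\rho(w)\quad\text{on }K.$$
The normal completely positive map $\Theta^\rho(T)=W_0^*V_1^*TV_1W_0$ sends $\cN$ into $M$, because its values commute with $M'$. It agrees with $\Psi_0\circ\phi_\rho$ on $\Ma$, hence on $M$. Any pointwise $\sigma$-weak cluster point $\Theta_0$ of $\Theta^\rho$, as $\rho\to1$, extends $\Psi_0$.
\end{proof}

\begin{cor}\label{char}
We have $z_P=1$ if and only if $P\npreceq_MM_1$, $P\npreceq_MM_2$ and $\am(B)=0$.
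\end{cor}

\begin{proof}
If $P\preceq_MM_i$ or $\am(B)\neq0$, there is a nonzero $P$-map from $\cN_1$ or $\cN_2$ to $M$. So $z_P\neq1$ by Lemma \ref{support}(ii). Conversely, if $\am(M_i)\neq0$, apply Theorem \ref{wold} to a nonzero $P$-map $\cN_i\to M$. If $\Theta_0\neq0$, then $\am(B)\neq0$. If $\Theta_j\neq0$ with $j\in\{1,2\}$, then $P\preceq_MM_j$ by Theorem \ref{BH} applied to $\rE_P\circ\Theta_j$.
\end{proof}

\section{Intertwining theory via a semigroup of ucp maps}

\subsection*{Fixed projections}

\begin{df}
Let $\cG$ be the set of all ucp maps $\Phi:\cN\to\cN$ such that:
\begin{itemize}
\item[(G1)] $\Phi(\cN_i)\subset\cN_i$ for $i=1,2$, and hence $\Phi(M)\subset M$;
\item[(G2)] $\Phi|_P=\id$ and $\rE_P\circ\Phi=\rE_P$ on $M$;
\item[(G3)] $\hE(\Phi(T))\leq\Phi(\hE(T))$ for every integrable $T$.
\end{itemize}
An element of $\cN$ is \emph{fixed} if it is fixed by every $\Phi\in\cG$.
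\end{df}

The set $\cG$ is a convex semigroup containing $\id$. It is compact for pointwise $\sigma$-weak convergence, because normal weights are lower semicontinuous. Each $\Phi\in\cG$ preserves $\psi$ on $M$, so it is a $P$-map, and $\widehat\psi(\Phi(T))\leq\widehat\psi(T)$ for integrable $T$. Consequently, if $T\geq0$ is integrable or lies in $M$, then
\begin{equation}\label{super}
\Phi(T)\geq T\ \Longrightarrow\ \Phi(T)=T.
\end{equation}
For a projection $g$, the equality $g\Phi(1-g)g=0$ implies $\Phi(g)\geq g$. Fixed projections lie in the multiplicative domain of every $\Phi\in\cG$.

\begin{lem}\label{ergodic}
\begin{itemize}
\item[(i)] The set $\cG_0$ of all $\Phi_0\in\cG$ such that $\Phi_0(T)$ is fixed for every $T\in\mathfrak n$ is nonempty, convex and compact.
\item[(ii)] If $d\geq0$ is integrable and fixed, then so is $\mathbf 1_{(\varepsilon,\infty)}(d)$ for every $\varepsilon>0$.
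\item[(iii)] The projection $z_P$ is fixed.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\eta$ be the GNS map of $\widehat\psi$. By the Schwarz inequality, each $\Phi\in\cG$ preserves $\mathfrak n$ and defines a contraction $\Phi^{(2)}:\eta(T)\mapsto\eta(\Phi(T))$ of $[\eta(\mathfrak n)]$. The map $\Phi\mapsto\Phi^{(2)}$ is affine and multiplicative. It is continuous for the weak operator topology, since $\eta$ is closed for the $\sigma$-weak and weak topologies. Its image is thus a compact convex semigroup of contractions. By the Alaoglu--Birkhoff mean ergodic theorem, the image contains the orthogonal projection onto the invariant vectors. Finally, $\cG_0$ is defined by the closed affine conditions $\Phi^{(2)}\Phi_0^{(2)}=\Phi_0^{(2)}$, $\Phi\in\cG$.

(ii) We have $\Phi(d^2)\geq d^2$, so $\Phi(d^2)=d^2$ by \eqref{super}. Hence $\Phi$ fixes $\mathrm C^*(d)$. The projection $f=\mathbf 1_{(\varepsilon,\infty)}(d)\leq\varepsilon^{-1}d$ is an increasing limit of elements of $\mathrm C^*(d)$. So $\Phi(f)\geq f$, and \eqref{super} applies again.

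(iii) Put $g=\am(M_i)$ and take $\Theta:\cN_i\to M$ as in Lemma \ref{support}(i). Then $\Theta\circ\Phi$ is a $P$-map on $\cN_i$, so $\Theta(\Phi(1-g))=0$ by Lemma \ref{support}(ii). This means that $g\Phi(1-g)g=0$, so $\Phi(g)=g$. The commuting projections $\am(M_1)$ and $\am(M_2)$ are fixed, hence so is $z_P$.
\end{proof}

\begin{thm}\label{fixed}
Let $\mathcal F$ be the set of all fixed integrable projections $f\leq z_P$. The supports of the elements $\hE(f)$, $f\in\mathcal F$, have supremum $z_P$.
\end{thm}

\begin{proof}
Let $q\leq z_P$ be the largest projection of $M$ such that $qf=0$ for all $f\in\mathcal F$. We must show that $q=0$. Since $\mathcal F$ is invariant under conjugation by $\mathcal U(P)$, we have $q\in P'\cap M$. Choose $\Phi_0\in\cG_0$ and consider the $P$-map $\Psi=q\Phi_0(\,\cdot\,)q$ on $\cN$.

Let $T$ be integrable. By Lemma \ref{ergodic}, the element $d=z_P\Phi_0(T)z_P=\Phi_0(z_PTz_P)$ is integrable and fixed, and the projections $\mathbf 1_{(\varepsilon,\infty)}(d)$ lie in $\mathcal F$. Therefore $\Psi(T)=qdq=0$. By the Cauchy--Schwarz inequality, $\Psi$ vanishes on $\cN eM$.

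We use the ping-pong pair $(1-\ell_2,\ell_2)$. The space $M\cA M$ is spanned by $M$ and the elements
$$T=x\,\ell_2\,a_1\,\ell_2\cdots a_n\,\ell_2\,y\in\cN_1\qquad(n\geq0,\ x,y\in M,\ a_k\in\Ma).$$
Let $T'$ be obtained from $T$ by replacing every $\ell_2$ by $\ell_2+e=1-\ell_1$. Then $T'\in\cN_2$. A telescoping sum and \eqref{ell} show that $T'-T$ lies in the span of $\cN eM$. By (G1),
$$\Psi(T)=\Psi(T')\in\cN_1\cap\cN_2=M.$$
Theorem \ref{wold} now gives $0=\Psi(z_P)=qz_Pq=q$.
\end{proof}

\subsection*{Fixed projections and ultraproducts}

\begin{prop}\label{intertwine}
Let $f$ be a fixed integrable projection, and let $m$ be a row as in \eqref{basis}. For every $\omega$, the formula
$$\pi(x)=\big[\rE^\omega(m_j^*xm_k)\big]_{j,k}$$
defines a normal $\ast$-homomorphism $P'\cap M^\omega\to\Mat_\infty(B^\omega)$ such that $xm=m\pi(x)$.
\end{prop}

\begin{proof}
Put $Q=P'\cap M^\omega$ and $\xi=\xi_{\psi^\omega}$. The algebra $Q$ is globally invariant under the modular group of $\psi^\omega$, so $\rL^2(Q)=[Q\xi]$ is a standard form of $Q$. The contractions $a\in Q$ with $a\xi=\xi a^*$ span a $\sigma$-weakly dense subspace of $Q$. Indeed, $\sigma^{\psi^\omega}_{-\mathrm i/4}(h)$ satisfies this relation for every analytic $h=h^*\in Q$.

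Fix such a contraction $a$. Put $c=(1-a^*a)^{1/2}$, and take the polar decomposition $c\xi=u|c\xi|$ in $\rL^2(Q)$. Then $uu^*$ is the support of $c$. So $b=u^*c\in Q$ satisfies $b\xi=\xi b^*$ and $a^*a+b^*b=1$. For $x\in M^\omega$, we get
$$\psi^\omega(a^*xa+b^*xb)=\langle x\xi a^*,\xi a^*\rangle+\langle x\xi b^*,\xi b^*\rangle=\langle x\xi(a^*a+b^*b),\xi\rangle=\psi^\omega(x).$$
Write $a=(a_n)^\omega$ and $b=(b_n)^\omega$, and define
$$\Phi(T)=\sigma\text{-weak}\lim_{n\to\omega}(a_n^*Ta_n+b_n^*Tb_n)\qquad(T\in\cN).$$
This map is ucp and satisfies (G1). It fixes $P$ and preserves $\psi$ on $M$, which gives (G2). Property (G3) follows from the $M$-bimodularity and lower semicontinuity of $\hE$. Hence $\Phi\in\cG$ and $\Phi(f)=f$.

Put $f_l=\sum_{j\leq l}m_jem_j^*$. The sequence $\Phi(f-f_l)$ decreases, and $\widehat\psi(\Phi(f-f_l))\leq\widehat\psi(f-f_l)\to0$. Therefore $\Phi(1-f_l)$ decreases to $1-f$. For every $k$, we obtain
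\begin{align*}
\Big\|am_k-\sum_{j\leq l}m_j\rE^\omega(m_j^*am_k)\Big\|_{\varphi^\omega}^2&=\lim_{n\to\omega}\|(1-f_l)a_nm_k\xi_\varphi\|^2\\
&\leq\langle\Phi(1-f_l)m_k\xi_\varphi,m_k\xi_\varphi\rangle\xrightarrow[l\to\infty]{}0.
\end{align*}
So $a$ leaves invariant the right $B^\omega$-module $\mathcal K=\bigoplus_jm_j\rL^2(B^\omega)\subset\rL^2(M^\omega)$. By density, all of $Q$ does.

The map $S:(\zeta_j)_j\mapsto\sum_jm_j\zeta_j$ is a right $B^\omega$-linear partial isometry from $\ell^2\otimes\rL^2(B^\omega)$ onto $\mathcal K$, and $\pi(x)=S^*xS$. Hence $\pi$ is a normal $\ast$-homomorphism. The entries of $xm$ and $m\pi(x)$ agree on the separating vector $\xi_{\varphi^\omega}$, so they are equal.
\end{proof}

\subsection*{Fixed projections and continuous cores}

Let $\cG^\core$ be the semigroup attached to $\core(P)\subset\core(M)$ and $\rE_{\core(P)}$. It acts on $\langle\core(M),\core(B)\rangle$.

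\begin{prop}\label{descent}
Every integrable projection $f\in\cN$ that is fixed by $\cG$ is fixed by $\cG^\core$.
\end{prop}

\begin{proof}
The dual action $\theta$ preserves $\core(P)$ and the algebras $\langle\core(M),\core(M_i)\rangle$, and it commutes with $\rE_{\core(P)}$. As it fixes $e$, it also commutes with the dual operator valued weight on integrable elements. So $\Phi\mapsto\theta_s\circ\Phi\circ\theta_{-s}$ preserves $\cG^\core$ and the nonempty compact convex set $\cG_0^\core$ of Lemma \ref{ergodic}(i). By the Markov--Kakutani theorem, some $\Phi_0\in\cG_0^\core$ commutes with $\theta$.

Taking fixed points of $\theta$, we see that $\Phi_0$ preserves $\cN$, $\cN_1$ and $\cN_2$. Its restriction to $\cN$ satisfies (G2), and it satisfies (G3) by Lemma \ref{integrable}. This restriction thus belongs to $\cG$, and $f=\Phi_0(f)$. Since $f$ is integrable in the core and $\Phi_0\in\cG_0^\core$, the element $\Phi_0(f)$ is fixed by $\cG^\core$.
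\end{proof}

\section{Proofs of the main results}

\subsection*{Proofs of Theorem \ref{A} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{A}]
The last assertion is Corollary \ref{char}. By Theorem \ref{fixed} and $\sigma$-finiteness, there are countably many $f^{(n)}\in\mathcal F$ such that the supports of the $\hE(f^{(n)})$ have supremum $z_P$. Choose rows $m^{(n)}$ as in \eqref{basis}. Concatenate small positive multiples of them into one row $m\in\Mat_{1,\infty}(M)$, and let $m=v|m|$ be its polar decomposition. Then $vv^*=z_P$, and $v$ does not depend on $\omega$.

(i) Put $Q=P'\cap M^\omega$. Let $\pi_n$ be given by Proposition \ref{intertwine} for $m^{(n)}$, and put $\pi=\bigoplus_n\pi_n$. Then $xm=m\pi(x)$ for $x\in Q$. So $|m|$ commutes with $\pi(Q)$, and $xv=v\pi(x)$. In particular, $z_P\in\cZ(Q)$ and $\ker\pi=Q(1-z_P)$.

The algebra $D=\bigoplus_n\pi_n(1)\Mat_\infty(B^\omega)\pi_n(1)$ is with expectation in $\pi(1)\Mat_\infty(B^\omega)\pi(1)$. Let $\rE_Q:M^\omega\to Q$ be the $\psi^\omega$-preserving expectation. Define a normal $\pi(Q)$-bimodular completely positive map $R:D\to\pi(Q)$ by $R(b)=\pi(\rE_Q(mbm^*))$.

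This map is faithful. Indeed, if $b=(b_n)\geq0$ and $R(b)=0$, then $mbm^*=0$, so $m^{(n)}b_n^{1/2}=0$ for all $n$. Since $(\rE\otimes\id)(m^{(n)*}m^{(n)})=\pi_n(1)$, this forces $b_n=0$. Dividing $R$ by the nonsingular element $R(1)\in\cZ(\pi(Q))$ gives a faithful normal conditional expectation onto $\pi(Q)$.

(ii) By Proposition \ref{descent}, each $f^{(n)}$ is fixed by $\cG^\core$. Its decomposition \eqref{basis} remains valid in the core, with the same row $m^{(n)}$. So the proof of (i) applies to $\core(P)\subset\core(M)$ with the same $m$ and $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
A finite (resp.\ abelian) projection of $B$ with central support $1$ has the same properties in $B^\omega$. So $B^\omega$ is semifinite (resp.\ of type I). These properties pass to subalgebras with expectation \cite{To59}, and Theorem \ref{A}(i) gives the first assertion.

If $P$ is a factor and $z_P\neq0$, then $\rE_P(z_P)$ is a nonzero scalar. Hence $x\mapsto xz_P$ is injective on $P'\cap P^\omega$. Its range is invariant under the modular group of $\psi^\omega$, so it is with expectation in $(P'\cap M^\omega)z_P$. Finally, let $R$ be a Powers factor or the hyperfinite ${\rm II}_1$ factor. If $P\cong P\ovt R$, then $P\cong P\ovt R^{\ovt\N}$, and $P'\cap P^\omega$ contains a copy of $R$ with expectation for every nonprincipal ultrafilter $\omega$ on $\N$. This proves the second assertion.
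\end{proof}

\subsection*{Proof of Theorem \ref{B}}

\begin{proof}
Write $\widetilde M_i=M_i\ovt\rL(\F_\infty)$, and let $\widetilde z$ be the nonelementary support of $P$ inside $\widetilde M$. The algebra $\langle\widetilde M,\widetilde M_i\rangle$ contains a ping-pong pair for $\widetilde M$, hence for $M$. Take the map of Lemma \ref{support}(i) on this algebra and compose it with the canonical expectation onto $M$. By Theorem \ref{wold}, the composition vanishes on $z_P$. So $z_P\leq\widetilde z$. The reverse inequality will follow from Theorem \ref{A} and the second assertion, which we now prove.

Fix $i$ and put $g=\am(M_i)$. Let $p\in\lambda_\psi(\R)''$ be a projection of finite trace. Put $r=pg$ and $\mathcal P=r\,\core(P)\,r$, and note that $g$ commutes with $\core(P)$. It suffices to show that $rvv^*=0$. In this proof, $\hE$ denotes the dual operator valued weight for $\core(M_i)\subset\core(M)$.

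Relative amenability passes to cores and corners and does not depend on the choice of expectation; see \cite{Is17} and \cite[Theorem 3.1, Lemma 3.3]{HI17}. Hence the trace of $r\core(M)r$ extends to a $\mathcal P$-central positive functional on $r\langle\core(M),\core(M_i)\rangle r$. As in \cite[Theorem 2.1]{OP07}, Day's convexity argument, the Powers--St\o rmer inequality and density give a net of self-adjoint elements $\xi_n$ in the span of $r\core(M)e_i\core(M)r$ such that
$$\|\hE(\xi_n^2)-r\|_1\to0,\qquad\|x\xi_n-\xi_nx\|_2\to0\quad(x\in\mathcal P).$$
Put $g_n=r\mathbf 1_{[0,2]}(\hE(\xi_n^2))$. Then $\|(r-g_n)\xi_n\|_2^2\leq2\|\hE(\xi_n^2)-r\|_1$. Replacing $\xi_n$ by $g_n\xi_ng_n$, we may therefore also assume that $\hE(\xi_n^2)\leq2$.

Let $s_1,s_2,\dots$ be free standard semicircular generators of $\rL(\F_\infty)\subset\widetilde M_i$. They are free $\core(M)$-valued semicircular elements with covariance $\rE_{\core(M_i)}$ \cite{Sh97}. For a self-adjoint $\xi=\sum_ja_je_ib_j$, put $\xi[s_l]=\sum_ja_js_lb_j$. On the Fock space over $\core(M)$, this is the sum of a creation operator and its adjoint. So
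$$\|\xi[s_l]\|\leq2\|\hE(\xi^2)\|^{1/2},\qquad\rE_{\core(M)}(\xi[s_l]^2)=\hE(\xi^2),$$
and $\xi\mapsto\xi[s_l]$ extends to a $\core(M)$-bimodular $\|\cdot\|_2$-isometry. After taking the product of the index set with $\N$, choose integers $l(n)\to\infty$ and a cofinal ultrafilter $\omega$. Put
$$y=(\xi_n[s_{l(n)}])^\omega\in\mathcal P'\cap r\,\core(\widetilde M)^\omega\,r.$$
By freeness, $\rE_\omega(y^2)$ lies in $\bigcap_k\big(\core(M)\vee\{s_l:l\geq k\}\big)=\core(M)$. Hence $\rE_\omega(y^2)=r$.

By \cite[Lemma 2.1]{Po81}, $y=pY$ for some $Y\in\core(P)'\cap\core(\widetilde M)^\omega$. Thus $yvv^*=pv\pi(Y)v^*$. Let $\alpha_n$ be the automorphism of $\core(\widetilde M)$ that changes the sign of $s_{l(n)}$ and fixes the other generators, $\core(M)$ and $\widetilde M_\bi$. The $\alpha_n$ preserve a common faithful normal state and converge to the identity. So they define an automorphism of $\core(\widetilde M)^\omega$ that fixes $\core(\widetilde M)$ and $\core(B)^\omega$ pointwise and sends $y$ to $-y$. It follows that $yvv^*=-yvv^*=0$. Applying $\rE_\omega$ to $y^2vv^*=0$, we get $rvv^*=0$.
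\end{proof}

\subsection*{Proof of Theorem \ref{D}}

Applied to $f=e$ and $m=1$, Propositions \ref{intertwine} and \ref{descent} reduce Theorem \ref{D} to the next statement.

\begin{prop}\label{exact}
Under assumptions {\rm(a)} and {\rm(b)} of Theorem \ref{D}, the projection $e$ is fixed.
\end{prop}

\begin{proof}
Let $\Phi\in\cG$. By \eqref{super}, it suffices to show that $e\Phi(\ell_2)e=e\Phi(\ell_1)e=0$.

For $\ell_2$, we argue as in \cite{BH16}. The isomorphism $(1-e_1)H\cong\rL^2(M_1)\otimes_B\ell_2H$ gives a normal $\ast$-homomorphism $\Gamma:\langle M_1,B\rangle\to\cN_1$ with $\Gamma(e_B)=\ell_2$ and $\Gamma(x)=x(1-e_1)$ for $x\in M_1$. Define $\Theta:\langle M_1,B\rangle\to M_1$ by $\Theta(T)e_1=e_1\Phi(\Gamma(T))e_1$. This map is completely positive and $A$-bimodular. It is normal on $M_1$, since $\Theta(x)e_1\leq e_1\Phi(x)e_1$ for $x\in M_1^+$. Compose it with a faithful normal expectation onto $A$. Then (a) and Theorem \ref{BH} give $\Theta(e_B)=0$. Hence $e\Phi(\ell_2)e=0$.

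Next, put $\ell'=1-\ell_1-e_2\in\cN_2$, and note that $\ell'\leq\ell_2$. We have $e_2\Phi(\ell')e_2=he_2$ for some $h\in M_2^+$, and $\rE(h)e=e\Phi(\ell')e=0$. So $h=0$. In a Stinespring dilation $\Phi=W^*(\,\cdot\,)W$, we have shown that $\ell_2We=0$ and $\ell'We_2=0$. For $x\in P\cap M_2$ and $x^\circ=x-\rE(x)$, it follows that
$$0=\ell'Wxe=\ell'xWe=\ell'x(e+\ell_1)We=x^\circ\ell_1We.$$
The positive functional $\nu(b)=\langle\Phi(b\ell_1)\xi_\varphi,\xi_\varphi\rangle$ on $B$ is dominated by $\varphi\circ\Phi$, so it is normal. Let $r\in B$ be its support. Since $\ell_1x^{\circ*}x^\circ\ell_1=\rE(x^{\circ*}x^\circ)\ell_1$, we have $\nu(\rE(x^{\circ*}x^\circ))=0$. Thus $x^\circ r=0$, that is, $xr\in B$. By (b), $r=0$. As $e\Phi(\ell_1)e\in B^+e$ and $\varphi$ is faithful, we conclude that $e\Phi(\ell_1)e=0$.
\end{proof}

\subsection*{Proofs of Theorems \ref{E} and \ref{F}}

\begin{proof}[Proof of Theorem \ref{E}]
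Apply Theorem \ref{A}(ii) to $P=M^\psi$ with its $\psi$-preserving expectation. The unitaries $\lambda_\psi(t)$ commute with $\core(P)$. By Proposition \ref{intertwine}, the entries of each block of $\pi(\lambda_\psi(t))$ have the form
$$\rE\big(m_j^*[\rD\psi:\rD\varphi]_t\,\sigma_t^\varphi(m_k)\big)\lambda_\varphi(t).$$
So $u_t=\pi(\lambda_\psi(t))\lambda_\varphi(t)^*$ is a continuous cocycle of partial isometries in $\Mat_\infty(B)$ for the modular group of $\varphi\otimes\Tr$, with $u_tu_t^*=\pi(1)$. By the converse to the cocycle derivative theorem \cite[Section VIII.3]{Ta03}, there is a normal semifinite weight $\chi$ on $\Mat_\infty(B)$ with support $\pi(1)$ and $[\rD\chi:\rD(\varphi\otimes\Tr)]_t=u_t$. Therefore
$$\lambda_\psi(t)v=v\lambda_{\chi\circ\rE}(t)\qquad(t\in\R).$$
This shows that $v^*v$ lies in the centralizer of $\chi\circ\rE$. It also shows that $\psi(z\,\cdot\,z)$ and $(\chi\circ\rE)(v^*\,\cdot\,v)$ have the same cocycle derivative with respect to $\varphi$. Hence they are equal.
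\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
Call a real sequence $(t_n)$ \emph{null} if $\lambda^{\mathrm it_n}\to1$ for all $\lambda\in\Lambda$. A weight $\psi$ is $\Lambda$-almost periodic if and only if $\sigma^\psi_{t_n}\to\id$ pointwise $\sigma$-weakly along all null sequences. Indeed, both conditions say that $t\mapsto\Delta_\psi^{\mathrm it}$ extends continuously to the compact dual group of $\Lambda$.

Suppose first that $\chi\circ\rE_1$ and $\chi\circ\rE_2$ are $\Lambda$-almost periodic, and put $\sigma=\sigma^{\chi\circ\rE}$. Along a null sequence, $\sigma_{t_n}\to\id$ pointwise strongly on $M_1$ and $M_2$, hence on $\Ma$. Moreover, $\varphi\circ\sigma_{t_n}=\varphi\circ\sigma_{t_n}\circ\rE\to\varphi$ pointwise. Approximating in $\|\cdot\|_\varphi$, we get $\sigma_{t_n}\to\id$ on $M$. So $\chi\circ\rE$ is $\Lambda$-almost periodic.

Conversely, let $\psi$ be a $\Lambda$-almost periodic weight on $M$ and put $u_t=[\rD\psi:\rD\varphi]_t$. The automorphisms $\sigma_t^{\widehat\psi}=\Ad(u_t\Delta_\varphi^{\mathrm it})$ of $\cN$ preserve $\cN_1$ and $\cN_2$, extend $\sigma_t^\psi$ and commute with $\hE$. Hence every cluster point $\Phi$ of $\sigma_{t_n}^{\widehat\psi}$, for $(t_n)$ null, belongs to the semigroup $\cG$ of $P=M$. By Proposition \ref{exact}, $\Phi(e)=e$. For $x,y\in M$ and $T\in\cN$, we have $exTye\in Be$, so
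$$ex\Phi(T)ye=\Phi(exTye)=exTye.$$
Thus $\Phi=\id$, and $\widehat\psi$ is $\Lambda$-almost periodic.

In particular, $\widehat\psi$ is strictly semifinite \cite[Section 1]{Co74}. Write $1=\sum_kr_k$ with projections $r_k\in\cN^{\widehat\psi}$ of finite weight. Choose $c_k>0$ such that $\nu=\sum_kc_k\widehat\psi(r_k\,\cdot\,r_k)$ is a state and $c_k/c_l\notin\Lambda$ for $k\neq l$. Then $\cN^\nu\subset\cN^{\widehat\psi}$. By \cite[Lemma 2.1]{HU15}, every projection of $\cN$ is equivalent to one in $\cN^\nu$. So there is $S\in\cN$ with $S^*S=e$ and $SS^*\in\cN^{\widehat\psi}$.

Define a faithful normal semifinite weight on $B\cong e\cN e$ by $\chi(b)=\widehat\psi(SbS^*)$. Its cocycle $b_t=[\rD\chi:\rD\varphi|_B]_t$ satisfies
$$b_te=S^*u_t\,\sigma_t^{\widehat\varphi}(S)=S^*\sigma_t^{\widehat\psi}(S)\,u_t.$$
Along a null sequence, we obtain
$$\varphi(b_{t_n}u_{t_n}^*)=\langle S^*\sigma_{t_n}^{\widehat\psi}(S)\xi_\varphi,\xi_\varphi\rangle\to1.$$
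So the unitaries $b_{t_n}u_{t_n}^*$ tend to $1$ $\ast$-strongly, and $\sigma_{t_n}^{\chi\circ\rE}=\Ad(b_{t_n}u_{t_n}^*)\circ\sigma_{t_n}^\psi\to\id$. Restricting to $M_i$ shows that $\chi\circ\rE_i$ is $\Lambda$-almost periodic.

For a full factor with an almost periodic weight, $\mathrm{Sd}(M)$ is the smallest group $\Lambda$ such that $M$ has a $\Lambda$-almost periodic weight \cite[Section 4]{Co74}. This gives the last assertion.
\end{proof}

\begin{thebibliography}{GGKLN26}

\bibitem[BD01]{BD01} {\sc E. Blanchard, K. Dykema}, {\it Embeddings of reduced free products of operator algebras.} Pacific J. Math. {\bf 199} (2001), 1--19.

\bibitem[BH16]{BH16} {\sc R. Boutonnet, C. Houdayer}, {\it Amenable absorption in amalgamated free product von Neumann algebras.} Kyoto J. Math. {\bf 58} (2018). {\tt arXiv:1606.00808}

\bibitem[Co74]{Co74} {\sc A. Connes}, {\it Almost periodic states and factors of type ${\rm III_1}$.} J. Funct. Anal. {\bf 16} (1974), 415--445.

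\bibitem[GGKLN26]{GGKLN26} {\sc A. Garcia Guinto, F.E. Giritlioglu, R. Kumar R., Y. Lee, B. Nelson}, {\it Irreducibility and weak spectral gap in free product von Neumann algebras.} {\tt arXiv:2608.21270}

\bibitem[Ha16]{Ha16} {\sc K. Hasegawa}, {\it Bass--Serre trees of amalgamated free product C$^*$-algebras.} {\tt arXiv:1609.08837}

\bibitem[HI15]{HI15} {\sc C. Houdayer, Y. Isono}, {\it Unique prime factorization and bicentralizer problem for a class of type ${\rm III}$ factors.} Adv. Math. {\bf 305} (2017), 402--455.

\bibitem[HI17]{HI17} {\sc C. Houdayer, Y. Isono}, {\it Factoriality, Connes' type ${\rm III}$ invariants and fullness of amalgamated free product von Neumann algebras.} Proc. Roy. Soc. Edinburgh Sect. A {\bf 150} (2020). Numbering as in {\tt arXiv:1712.01747}

\bibitem[HSV16]{HSV16} {\sc C. Houdayer, D. Shlyakhtenko, S. Vaes}, {\it Classification of a family of non almost periodic free Araki--Woods factors.} J. Eur. Math. Soc. {\bf 21} (2019). {\tt arXiv:1605.06057}

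\bibitem[HU15]{HU15} {\sc C. Houdayer, Y. Ueda}, {\it Rigidity of free product von Neumann algebras.} Compos. Math. {\bf 152} (2016), 2461--2492.

\bibitem[Io12]{Io12} {\sc A. Ioana}, {\it Cartan subalgebras of amalgamated free product ${\rm II_1}$ factors.} Ann. Sci. \'Ecole Norm. Sup. {\bf 48} (2015), 71--130.

\bibitem[Is17]{Is17} {\sc Y. Isono}, {\it Unique prime factorization for infinite tensor product factors.} {\tt arXiv:1712.00925}

\bibitem[Is25]{Is25} {\sc Y. Isono}, {\it Weak relative Dixmier property and Popa's intertwining technique for type ${\rm III}$ subfactors.} {\tt arXiv:2508.17592}

\bibitem[ILP96]{ILP96} {\sc M. Izumi, R. Longo, S. Popa}, {\it A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras.} J. Funct. Anal. {\bf 155} (1998), 25--63.

\bibitem[KW26]{KW26} {\sc M. Kumar, M. Wirth}, {\it Coarse rigidity in von Neumann algebras via derivations.} {\tt arXiv:2609.26496}

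\bibitem[Ma16]{Ma16} {\sc A. Marrakchi}, {\it Spectral gap characterization of full type ${\rm III}$ factors.} {\tt arXiv:1605.09613}

\bibitem[Ma19]{Ma19} {\sc A. Marrakchi}, {\it On the weak relative Dixmier property.} {\tt arXiv:1907.00615}

\bibitem[Oc85]{Oc85} {\sc A. Ocneanu}, {\it Actions of discrete amenable groups on von Neumann algebras.} Lecture Notes in Mathematics {\bf 1138}, Springer, 1985.

\bibitem[Oz03]{Oz03} {\sc N. Ozawa}, {\it Solid von Neumann algebras.} Acta Math. {\bf 192} (2004), 111--117.

\bibitem[OP07]{OP07} {\sc N. Ozawa, S. Popa}, {\it On a class of ${\rm II_1}$ factors with at most one Cartan subalgebra.} Ann. of Math. {\bf 172} (2010), 713--749.

\bibitem[Po81]{Po81} {\sc S. Popa}, {\it On a problem of R.V. Kadison on maximal abelian $\ast$-subalgebras in factors.} Invent. Math. {\bf 65} (1981), 269--281.

\bibitem[PS86]{PS86} {\sc T. Pytlik, R. Szwarc}, {\it An analytic family of uniformly bounded representations of free groups.} Acta Math. {\bf 157} (1986), 287--309.

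\bibitem[Sh97]{Sh97} {\sc D. Shlyakhtenko}, {\it $A$-valued semicircular systems.} J. Funct. Anal. {\bf 166} (1999), 1--47.

\bibitem[Ta03]{Ta03} {\sc M. Takesaki}, {\it Theory of operator algebras ${\rm II}$.} Encyclopaedia of Mathematical Sciences {\bf 125}, Springer, 2003.

\bibitem[To59]{To59} {\sc J. Tomiyama}, {\it On the projection of norm one in W$^*$-algebras, ${\rm III}$.} T\^ohoku Math. J. {\bf 11} (1959), 125--129.

\bibitem[Ue98]{Ue98} {\sc Y. Ueda}, {\it Amalgamated free product over Cartan subalgebra.} Pacific J. Math. {\bf 191} (1999), 359--392.

\bibitem[Ue10]{Ue10} {\sc Y. Ueda}, {\it Factoriality, type classification and fullness for free product von Neumann algebras.} Adv. Math. {\bf 228} (2011), 2647--2671.

\bibitem[Ue11]{Ue11} {\sc Y. Ueda}, {\it On type ${\rm III_1}$ factors arising as free products.} Math. Res. Lett. {\bf 18} (2011), 909--920.

\bibitem[Ue12]{Ue12} {\sc Y. Ueda}, {\it Some analysis on amalgamated free products of von Neumann algebras in non-tracial setting.} J. London Math. Soc. {\bf 88} (2013), 25--48.

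\end{thebibliography}

\end{document}
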